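\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\OSp}{\operatorname{OSp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\SC}{\mathbb{RP}^{1|1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Super dilogarithm identities}
\author{Claude}
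\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a McShane-type identity for closed super Riemann surfaces of every genus $g\geq2$ and every spin structure. Its terms are values of a super Rogers dilogarithm, and its body is the Luo--Tan identity. The corresponding super Bridgeman identity holds when the limit set has dimension less than $\frac12$, and generically fails to converge absolutely otherwise.
\end{abstract}

\maketitle

\section*{Introduction}

Feng Luo and Ser Peow Tan \cite{LT} showed that every closed hyperbolic surface $F$ satisfies
\[
\sum_P f(P)+\sum_T g(T)=4\pi^2|\chi(F)|,
\]
where $P$ and $T$ run over the embedded pairs of pants and one-holed tori in $F$, and $f,g$ are explicit combinations of Rogers dilogarithms. This is the counterpart for closed surfaces of the identities of McShane \cite{McS}, Mirzakhani \cite{Msim} and Bridgeman \cite{Bri}, each of which needs a cusp or a boundary.\medskip

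A super hyperbolic structure on $F$ is a representation of $\pi_1(F)$ into the supergroup $\OSp(1|2)$ whose body is a Fuchsian representation lifted to $\SL_2(\R)$. The lift is a spin structure. Huang, Penner and Zeitlin \cite{HPZ} proved a McShane identity for once-punctured super tori, using the coordinates of \cite{PZ}. Stanford and Witten \cite{SW} gave a heuristic derivation of a super Mirzakhani identity and volume recursion for surfaces with boundary, and Norbury \cite{Nor} proved the recursion by algebraic geometry; see \cite{Nsur} for a recent account. We know of no such identity, proved or conjectured, for closed super Riemann surfaces. The purpose of this paper is to establish one.\medskip

Consider an oriented seam $e$ of a pair of pants, running from a boundary geodesic $\alpha$ to another one, $\beta$. Let $x=\exp(-\ell_\alpha)$, where $\ell_\alpha$ is the super length, and let $\eta=\pm1$ be the sign of the body trace of $\alpha$. The four fixed points of $\alpha$ and $\beta$ have a super cross ratio $y$ and an invariant $W$ which is a product of two fermions. With $L$ the Rogers dilogarithm, put
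\begin{align}
K(x,y)&=2L\Bigl(\frac{1-x}{1-xy}\Bigr)-2L\Bigl(\frac{1-y}{1-xy}\Bigr)-L(y)-L\Bigl(\frac{x(1-y)^2}{y(1-x)^2}\Bigr),\label{eq:K}\\
J_\eta(x,y)&=\frac{\sqrt y}{1-y}\log\frac{y-x}{(1-xy)\sqrt y}
+\eta\,\frac{\sqrt{xy}\,(1-x)(1+y)}{2(1-xy)(y-x)}\log\frac{x(1-y)^2}{y(1-x)^2},\notag
\end{align}
and
\begin{equation}\label{eq:summands}
K_e=K(x,y)+WJ_\eta(x,y),\qquad L_e=L(y)+W\,\frac{\sqrt y\,\log y}{2(1-y)}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, is that every closed super hyperbolic surface of genus $g$ satisfies
\begin{equation}\label{eq:main}
\sum_{P}\ \sum_{e\in E(P)}K_e\;+\;\sum_{T}\Bigl(\pi^2+\sum_{A\subset T}\ \sum_{e\in E(T,A)}(K_e-L_e)\Bigr)=2\pi^2(g-1).
\end{equation}
Here $E(P)$ consists of the six oriented seams of $P$, the curve $A$ runs over the interior simple closed geodesics of $T$, and $E(T,A)$ consists of the two seams from $A$ to $\partial T$.\medskip

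One might expect every classical identity to survive the addition of nilpotent variables. This is not so. The Luo--Tan identity is built on Bridgeman's calculation, and we show in Theorem~\ref{thm:bridgeman} that the super Bridgeman series of a bordered surface has a sharp threshold. It converges absolutely to the classical value when the limit set has dimension less than $\frac12$. From dimension $\frac12$ on, absolute convergence fails for generic odd moduli, because the soul of a term is about the square root of its body.\medskip

Our proof of \eqref{eq:main} is cohomological. We introduce a super dilogarithm and show that its soul is a three-cocycle on the circle at infinity which decays like a power of the cross ratio. The main step is that every such cocycle is the coboundary of a H\"older function of ideal triangles. On a coboundary, the left side of \eqref{eq:main} regroups into one series for each side of each simple closed geodesic, and each of these series telescopes over McShane's gaps.\medskip

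Several ingredients have antecedents. The computation behind our five-term relation is a version, for primitives, of the flip invariance of the two-form in \cite{PZ}. A pentagon identity for a cluster superalgebra is discussed in \cite[\S4]{GMSV}, and quantum super pentagon relations appear in \cite{APT}. The construction of the limit curve follows the Anosov viewpoint of \cite{Lab}. Primitives of boundary cocycles invariant under all of $\PSL_2(\R)$ are studied in \cite{HO}, also in connection with the dilogarithm. Summing H\"older increments over gaps is an idea from \cite{Bon,LM}. We quote the classical identities, which give the bodies of ours. We do not carry out the Berezin integration of \eqref{eq:main}, and we make no claim about super volumes.\medskip

The classical results that we use are stated in \S\ref{sec:classical}. In \S\ref{sec:dilog} we define the super dilogarithm and prove its five-term relation. In \S\ref{sec:limit} we construct the super limit curve, estimate the dilogarithm along it, and record the growth of the simple super length spectrum. The coboundary theorem occupies \S\ref{sec:primitive}. The identity \eqref{eq:main} is proved in \S\ref{sec:proof}, and the orthospectrum is treated in \S\ref{sec:bridgeman}.

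\section{The classical identities}\label{sec:classical}

\subsection{Cross ratios and the Rogers dilogarithm}

Orient $\RP=\partial\HH$ by the increasing order on $\R$. A tuple is \emph{positive} if its entries are distinct and occur in this cyclic order. For $z\in\HH$, the visual distance
\[
|ab|_z=\frac{|a-b|\operatorname{Im}z}{|z-a|\,|z-b|}
\]
equals $1/\cosh$ of the distance from $z$ to the geodesic $ab$. Moving $z$ a distance $t$ changes it by a factor of at most $e^t$. A positive quadruple has the cross ratio
\[
\mathsf x(a_1,a_2,a_3,a_4)=\frac{|a_1a_2|_z\,|a_3a_4|_z}{|a_1a_3|_z\,|a_2a_4|_z}\in(0,1),
\]
which does not depend on $z$. A cyclic shift of the points replaces $\mathsf x$ by $1-\mathsf x$. For a function $f$ of positive $n$-tuples, set
\[
\delta f(a_1,\dots,a_{n+1})=\sum_j(-1)^{j+1}f(a_1,\dots,\widehat{a_j},\dots,a_{n+1}).
\]
The Rogers dilogarithm $L(t)=\operatorname{Li}_2(t)+\frac12\log t\log(1-t)$ satisfies $L(t)+L(1-t)=\pi^2/6$, and Abel's five-term relation reads $\delta(L\circ\mathsf x)=0$.

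\subsection{Pants, seams and shadows}\label{sec:shadows}

Let $F=\Gamma\backslash\HH$ be closed. A \emph{sided geodesic} is a simple closed geodesic together with a choice of side, and we use the same letter for its lifts. Label the endpoints $\alpha^\pm$ of a lift $\alpha$ so that the chosen side faces the positive arc from $\alpha^+$ to $\alpha^-$. Let $g_\alpha$ be the generator of its stabilizer which translates towards $\alpha^-$. In a coordinate with $\alpha^+=0$ and $\alpha^-=\infty$ we have $g_\alpha z=e^{l_\alpha}z$, where $l_\alpha$ is the hyperbolic length. We identify the closed geodesic with $\R_{>0}/\langle g_\alpha\rangle$, so that $\log z$ is arclength.

If $\alpha$ and $\beta$ each lie on the chosen side of the other, then $0<\beta^-<\beta^+<\infty$, and $\beta^-/\beta^+=\tanh^2(m/2)$ for $m=\dist(\alpha,\beta)$. The image of $[\beta^-,\beta^+]$ is the \emph{shadow} of $\beta$ on $\alpha$. We write
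\[
\Delta_\beta\Phi=\Phi(\beta^+)-\Phi(\beta^-)
\]
for the increment of a function $\Phi$ across it.

A \emph{pair of pants} is an open three-holed sphere in $F$ bounded by three sided geodesics. Its \emph{seams} are the three simple orthogeodesics joining distinct boundary components. Either its closure is again a three-holed sphere, or it has the form $T\smallsetminus A$ for a one-holed torus $T$ with geodesic boundary and an interior simple closed geodesic $A$. Let $\cP$ be the set of pants of the first kind and $\cT$ the set of such tori. These index the outer sums in \eqref{eq:main}.

\subsection{The identities of Luo--Tan and Bridgeman}

For an oriented orthogeodesic $e$ of length $m$ starting on $\alpha$, put $x=e^{-l_\alpha}$ and $y=\tanh^2(m/2)$. The following is \cite[Theorem~1.1]{LT} with the functions of \cite[\S2]{LT}, divided by $4$.

\begin{theorem}[\cite{LT}]\label{thm:LT}
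Equation \eqref{eq:main} holds on every closed hyperbolic surface with $K_e=K(x,y)$ and $L_e=L(y)$. The series over $\cP$, over $\cT$ and over each set of curves $A$ converge absolutely.
\end{theorem}

\begin{theorem}[\cite{Bri}]\label{thm:Bri}
On a compact hyperbolic surface $F$ with nonempty geodesic boundary, $\sum_eL(1-y)=\frac{\pi^2}{2}|\chi(F)|$, where the sum is over all unoriented orthogeodesics.
\end{theorem}

\subsection{McShane's gaps}

Cut the closed surface $F$ along a sided geodesic $\alpha$, and let $F_\alpha$ be the component on the chosen side. For a pair of pants $P\subset F_\alpha$ bounded by $\alpha$, consider those boundary components of $P$ which are interior to $F_\alpha$. Let $\cG(\alpha,P)$ be the complement in $\alpha$ of their shadows. It consists of one or two open arcs. The next statement is the decomposition which underlies Mirzakhani's identity; see also \cite[\S4.2]{BT}.

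\begin{theorem}[{\cite[\S4]{Msim}}]\label{thm:gaps}
For fixed $\alpha$, the sets $\cG(\alpha,P)$ are pairwise disjoint, and their union has full measure in $\alpha$. If the other boundary components $\beta,\gamma$ of $P$ are both interior to $F_\alpha$, or if $\gamma$ is the other side of $\alpha$, then $|\cG(\alpha,P)|$ is respectively
\[
2\log\frac{1+e^{(l_\alpha-l_\beta-l_\gamma)/2}}{1+e^{-(l_\alpha+l_\beta+l_\gamma)/2}}
\qquad\text{or}\qquad
\log\frac{1+e^{l_\alpha-l_\beta/2}}{1+e^{-l_\alpha-l_\beta/2}}.
\]
\end{theorem}

Write $|\partial P|=l_\alpha+l_\beta+l_\gamma$. The number of simple closed geodesics of length at most $R$ grows polynomially in $R$ \cite{Mgro}. Hence
\begin{equation}\label{eq:gapbound}
|\cG(\alpha,P)|\leq 2e^{2l_\alpha-|\partial P|/2},\qquad \sum_Pe^{-s|\partial P|}<\infty\quad\text{for all }s>0,
\end{equation}
where the sum is over all pairs of pants in $F$.

\section{The super dilogarithm}\label{sec:dilog}

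\subsection{Superalgebra and the super circle}\label{sec:circle}

As in \cite{HPZ}, we work over a real Grassmann algebra $\Lambda=\Lambda_0\oplus\Lambda_1$ on $N<\infty$ generators, normed by the sum of the absolute values of the coefficients. The \emph{body} $\epsilon(u)$ is the constant term of $u$, and the \emph{soul} is $u-\epsilon(u)$. Analytic functions are evaluated on even elements by Taylor expansion about the body. For invertible even $u$, we let $|u|=\pm u$ have positive body.

On vectors $v=(v_1,v_2|\varphi)\in\Lambda_0^2\times\Lambda_1$ consider the bracket
\[
[v,v']=v_1v_2'-v_2v_1'+\varphi\varphi'.
\]
The group $G=\OSp(1|2)$ consists of the even supermatrices over $\Lambda$ of Berezinian one which preserve this form. It is an extension of $\SL_2(\R)$ by a contractible nilpotent Lie group. The opposite sign convention for $\varphi\varphi'$ is obtained by conjugating with $\diag(1,-1,1)$, which only reverses the orientation of our surfaces.

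The \emph{super circle} $\SC$ is the set of vectors with nonzero body, modulo invertible even scalars. Write $(z|\theta)$ for $(1,z|\theta)$, and put $0=(0|0)$ and $\infty=(0,1|0)$. Then
\[
[(z|\theta),(z'|\theta')]=z'-z+\theta\theta',\qquad [(z|\theta),\infty]=1.
\]
The group $G$ contains the transformations
\[
(z|\theta)\mapsto(z+a+\theta\zeta\,|\,\theta+\zeta),\qquad
(z|\theta)\mapsto(r^2z\,|\,r\theta),\qquad
(z|\theta)\mapsto(-1/z\,|\,\theta/z).
\]
It is therefore transitive on pairs of points with distinct bodies. The stabilizer of $(0,\infty)$ consists of the dilations $\diag(r^{-1},r,1)$.

Suppose that $\gamma\in G$ has hyperbolic body. The three eigenvalues of the body are distinct, so each of its two fixed points lifts uniquely, degree by degree, to a fixed point of $\gamma$. Thus $\gamma$ is conjugate to the dilation with
\[
r=\eta_\gamma\, e^{\ell_\gamma/2},\qquad\eta_\gamma=\pm1,\quad\epsilon(\ell_\gamma)>0.
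\]
The even number $\ell_\gamma$ is the \emph{super length} of \cite[\S3]{HPZ}.

\subsection{$\mu$-invariants and super cross ratios}

A tuple in $\SC$ is \emph{positive} if its body is. A positive triple can be moved to $(0,(1|\mu),\infty)$, and the odd element $\mu$ is unique up to sign. This is the $\mu$-invariant of \cite{PZ}. A translation and a dilation give
\begin{equation}\label{eq:mu}
\mu\bigl((z|\theta),(z'|\theta'),\infty\bigr)=\pm\frac{\theta'-\theta}{\sqrt{z'-z+\theta\theta'}}.
\end{equation}
Inversion carries $((1|\mu),\infty,0)$ to $((-1|\mu),0,\infty)$, so $\pm\mu$ is invariant under cyclic shifts.

A positive quadruple has two cross ratios
\[
X=\frac{[12][34]}{[13][24]},\qquad Y=\frac{[23][14]}{[13][24]},
\]
with bodies $\mathsf x$ and $1-\mathsf x$. A cyclic shift exchanges them. Move the quadruple to
\[
\bigl(0,\ (p\,|\sqrt p\,\sigma),\ (q\,|\sqrt q\,\vartheta),\ \infty\bigr),
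\]
and define $t$ by $\tanh t=\sqrt{p/q}$. Then
\begin{equation}\label{eq:XY}
X=\tanh^2t,\qquad X+Y=1+\sigma\vartheta\tanh t.
\end{equation}
By \eqref{eq:mu}, together with an inversion in the last case, we have up to sign
\begin{equation}\label{eq:fourmu}
\mu_{124}=\sigma,\quad\mu_{134}=\vartheta,\quad
\mu_{234}=\vartheta\cosh t-\sigma\sinh t,\quad
\mu_{123}=\vartheta\sinh t-\sigma\cosh t.
\end{equation}
In particular we recover the super Ptolemy relation of \cite{PZ} in the form
\begin{equation}\label{eq:ptolemy}
\log(X+Y)=\pm\sqrt{X(1-X)}\;\mu_{124}\,\mu_{234}.
\end{equation}

\subsection{The five-term relation}

\begin{definition}
The \emph{super dilogarithm} of a positive quadruple in $\SC$ is
\[
\cL=L\Bigl(\frac{X}{X+Y}\Bigr)+\frac12\log(X+Y)\,\log\frac XY.
\]
\end{definition}

\begin{theorem}\label{thm:fiveterm}
The function $\cL$ is $G$-invariant, has body $L\circ\mathsf x$, and satisfies
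\[
\cL(1,2,3,4)+\cL(2,3,4,1)=\frac{\pi^2}{6},\qquad\delta\cL=0.
\]
\end{theorem}

\begin{proof}
Only the last equation needs an argument. Let $D$ be the even derivation of $\Lambda$ which multiplies elements of degree $k$ by $k$. Its kernel is $\R$. For even $u,v$ write $u\wedge v=\frac12(uDv-vDu)$, so that $DL(u)=\log u\wedge\log(1-u)$. Put $n=\log(X+Y)$ and $\tau=\log(X/Y)$. Expanding,
\[
\log X\wedge\log Y=DL\Bigl(\frac X{X+Y}\Bigr)+\tfrac12(\tau Dn-nD\tau),
\]
and therefore
\begin{equation}\label{eq:DL}
D\cL=\log X\wedge\log Y+nD\tau.
\end{equation}
We show that both terms are coboundaries.

Choose vectors representing the points, and put $\lambda_{ij}=\log|[ij]|$ and
\[
\omega(i,j,k)=\lambda_{ij}\wedge\lambda_{jk}+\lambda_{jk}\wedge\lambda_{ik}+\lambda_{ik}\wedge\lambda_{ij}.
\]
Let $a=\lambda_{12}+\lambda_{34}$, $b=\lambda_{13}+\lambda_{24}$ and $c=\lambda_{14}+\lambda_{23}$. Then
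\[
\log X\wedge\log Y=a\wedge c+c\wedge b+b\wedge a.
\]
Each of the twelve terms involves two edges of one triangle. Sorting them by triangle gives $\log X\wedge\log Y=-\delta\omega$.

Next, $\mu D\mu$ is a well-defined function of positive triples. Differentiating \eqref{eq:fourmu} gives
\[
\delta(\mu D\mu)=2\mu_{234}\,\mu_{123}\,Dt=2\sigma\vartheta\,Dt.
\]
By \eqref{eq:XY}, $n=\sigma\vartheta\tanh t$, and $\tau$ differs from $2\log\sinh t$ by a multiple of $\sigma\vartheta$. Since $\sigma\vartheta$ annihilates both $\sigma\vartheta$ and $D(\sigma\vartheta)$, we also have $nD\tau=2\sigma\vartheta\,Dt$.

Thus $D\cL=\delta(\mu D\mu-\omega)$, and $D\delta\cL=0$. So $\delta\cL$ equals its body, which vanishes by Abel's relation.
\end{proof}

\section{The super limit curve}\label{sec:limit}

Until \S\ref{sec:bridgeman}, $F$ is closed of genus $g\geq 2$, and $\rho:\Gamma=\pi_1(F)\to G$ is a \emph{super hyperbolic structure}. That is, its body projects to a discrete faithful representation into $\PSL_2(\R)$. We use the body to identify $\Gamma$ with a subgroup of $\SL_2(\R)$ and $F$ with $\Gamma\backslash\HH$. Constants $C$ may depend on $\rho$ and on the exponent $\kappa$ below.

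\subsection{Construction}

\begin{proposition}\label{prop:limit}
There is a $\rho$-equivariant map $\xi:\RP\to\SC$ whose body is the identity and which is $\kappa$-H\"older for every $\kappa<\frac12$. There is also a continuous function $\psi:T^1F\to\Lambda_0$ with body $1$ such that $\ell_\gamma=\int_\gamma\psi$ for every closed geodesic $\gamma$.
\end{proposition}

\begin{proof}
The fibers of $G\to\SL_2(\R)$ are contractible. Hence there is a smooth map $\Psi:\SL_2(\R)\to G$ such that $\Psi(h)$ has body $h$ and $\Psi(\gamma h)=\rho(\gamma)\Psi(h)$. Let $a_t=\diag(e^{t/2},e^{-t/2})$, and let a dot denote the derivative along the geodesic flow $h\mapsto ha_t$. The matrix $m=\Psi^{-1}\dot\Psi$ is a smooth function on the compact manifold $\Gamma\backslash\SL_2(\R)$, with body $\diag(\frac12,-\frac12,0)$.

We look for a function $u=(1,z|\theta)$ on this manifold, with $z$ nilpotent, such that $\dot u+mu=\lambda u$. The first coordinate gives $\lambda=m_{11}+m_{12}z+m_{13}\theta$. The other two become
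\begin{equation}\label{eq:riccati}
\dot z=z+R_1,\qquad\dot\theta=\tfrac12\theta+R_2,
\end{equation}
where $R_1,R_2$ are polynomials in $z,\theta$ with smooth nilpotent coefficients. The degree $k$ part of $R_i$ involves only the parts of $z,\theta$ of degree less than $k$. By induction on $k$, each forward orbit carries exactly one bounded nilpotent solution, namely
\[
z(h)=-\int_0^\infty e^{-t}R_1(ha_t)\,dt,\qquad\theta(h)=-\int_0^\infty e^{-t/2}R_2(ha_t)\,dt.
\]
The flow expands distances by at most $Ce^t$, so the same induction shows that $z$ and $\theta$ are $\kappa$-H\"older for $\kappa<\frac12$.

The vector $w=\Psi u$ satisfies $\dot w=\lambda w$. Its class in $\SC$ is therefore constant along each orbit, and the body of this class is the forward endpoint. Suppose that $h'=hn$, with $n$ upper triangular with diagonal entries $\pm1$. Then $a_t^{-1}na_t$ is bounded for $t\geq0$, and by cocompactness so is $\Psi(ha_t)^{-1}\Psi(h'a_t)$. Hence the class of $w(h')$, written in the frames $\Psi(ha_t)$, is a bounded nilpotent solution of \eqref{eq:riccati}. By uniqueness it is the class of $w(h)$. So this class depends only on the forward endpoint, and it defines $\xi$.

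If $ha_l=\pm\gamma h$ with $l>0$, then $w(ha_{2l})=\rho(\gamma)^2w(h)=e^{\ell_\gamma}w(h)$. Thus $\ell_\gamma=\int_0^{2l}\lambda(ha_t)\,dt$, and the same holds with $-h$ in place of $h$. We may take $\psi(h)=\lambda(h)+\lambda(-h)$.
\end{proof}

By equivariance, $\xi$ carries the fixed points of $\gamma$ to those of $\rho(\gamma)$. From now on, the super dilogarithm of a positive quadruple in $\RP$ means that of its image under $\xi$.

\subsection{Decay}

\begin{proposition}\label{prop:decay}
For every $\kappa<\frac12$ we have $\|\cL\|\leq C\mathsf x^\kappa$ on all positive quadruples in $\RP$. If $\mathsf x\leq\frac12$, then moreover
\begin{equation}\label{eq:firstterm}
\Bigl\|L\Bigl(\frac X{X+Y}\Bigr)\Bigr\|\leq C\,\mathsf x\,\bigl(\log\tfrac2{\mathsf x}\bigr)^{N+1}.
\end{equation}
\end{proposition}

\begin{proof}
For $h\in\SL_2(\R)$ and $a\in\RP$, let $v_h(a)$ be the representative of $\Psi(h)^{-1}\xi(a)$ with $v_1^2+v_2^2=1$. It is unique up to sign. Put $\langle ab\rangle_h=|[v_h(a),v_h(b)]|$. The body of this number is $|ab|_z$ for $z=h\cdot i$. By cocompactness and Proposition~\ref{prop:limit}, for a suitable sign,
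\begin{equation}\label{eq:holder}
\|v_h(a)\|\leq C,\qquad\|v_h(a)\pm v_h(b)\|\leq C|ab|_z^\kappa.
\end{equation}

If $\dist(h\cdot i,h'\cdot i)\leq1$, then $\Psi(h')^{-1}\Psi(h)v_h(a)=\pm e^{\beta}v_{h'}(a)$ with $\|\beta\|\leq C$. Since $G$ preserves the bracket, $\log\langle ab\rangle_h$ and $\log\langle ab\rangle_{h'}$ differ by a bounded amount. If $h'\cdot i$ lies on the geodesic $ab$, then $\langle ab\rangle_{h'}$ is bounded with body $1$, so its logarithm is bounded. Walking from $z$ to this geodesic gives
\begin{equation}\label{eq:logbracket}
\|\log\langle ab\rangle_h\|\leq C\log(2/|ab|_z).
\end{equation}

Now let $(a,b,c,d)$ be positive with $\mathsf x\leq\frac12$, and take for $z$ the center of the ideal triangle $bcd$. Then $|ab|_z$ is comparable to $\mathsf x$, and the other five visual distances are bounded below. By \eqref{eq:logbracket}, $\|\log X\|\leq C\log(2/\mathsf x)$. The exponential of a soul is a polynomial in it of degree at most $N$, so $\|X\|\leq C\mathsf x(\log(2/\mathsf x))^N$. By \eqref{eq:holder}, $\|Y-1\|\leq C\mathsf x^\kappa$.

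The functions $\operatorname{Li}_2(u)$ and $\log(1-u)$ are analytic on $[0,\frac12]$ and vanish at $0$, so \eqref{eq:firstterm} follows. The second term of $\cL$ is $O(\mathsf x^\kappa\log(2/\mathsf x))$. As $\kappa<\frac12$ is arbitrary, this proves the estimate for $\mathsf x\leq\frac12$. For $\mathsf x\geq\frac12$, the reflection formula of Theorem~\ref{thm:fiveterm} shows that $\cL$ is bounded.
\end{proof}

\subsection{The summands}

Let $e$ be an oriented orthogeodesic, lifted so as to run from $\alpha$ to $\beta$. As in \S\ref{sec:shadows}, abbreviate
\begin{equation}\label{eq:sixpoints}
0=\alpha^+,\quad p=\beta^-,\quad q=\beta^+,\quad p'=g_\alpha p,\quad q'=g_\alpha q,\quad\infty=\alpha^-.
\end{equation}
For a seam, these six points are in positive order. Put $x=\exp(-\ell_\alpha)$ and $\eta=\eta_\alpha$. Define $y$ and $W$ from the super cross ratios of $(0,p,q,\infty)$ by
\[
y=X,\qquad X+Y=1+W\sqrt y.
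\]
By \eqref{eq:XY}, $W=\sigma\vartheta$, so $W^2=0$. All four invariants depend only on $\rho(g_\alpha)$ and $\rho(g_\beta)$. We define $K_e$ and $L_e$ by \eqref{eq:summands}.

\begin{lemma}\label{lem:summands}
We have $L_e=\cL(0,p,q,\infty)$, and for a seam,
\begin{equation}\label{eq:sixterms}
\begin{split}
K_e={}&\cL(\infty,p,q,q')-\cL(\infty,p,p',q')+\cL(q',0,p,p')-\cL(q',0,p,q)\\
&-\cL(0,p,q,\infty)-\cL(p,q,p',q').
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $X=X_0(1+uW)$ and $Y=(1-X_0)(1+vW)$. Expanding the definition of $\cL$ in $W$ gives
\begin{equation}\label{eq:firstorder}
\cL=L(X_0)+\tfrac12W\bigl(v\log X_0-u\log(1-X_0)\bigr).
\end{equation}
Use $G$ to put $\xi(\alpha^+)$ at $0$ and $\xi(\alpha^-)$ at $\infty$, and to give $\xi(q)$ the even coordinate $1$. Then $\rho(g_\alpha)$ is the dilation with $r=\eta x^{-1/2}$, and
\begin{gather*}
[pq]=x[p'q']=(1-y)(1+aW),\qquad x[pp']=y(1-x),\qquad x[qq']=1-x,\\
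x[qp']=(y-x)(1+bW),\qquad x[pq']=(1-xy)(1+cW),
\end{gather*}
where $a=\frac{\sqrt y}{1-y}$, $b=-\frac{\eta\sqrt{xy}}{y-x}$ and $c=\frac{\eta\sqrt{xy}}{1-xy}$. This gives the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\text{quadruple}&X_0&u&v\\\hline
(\infty,p,q,q')\ \text{and}\ (q',0,p,p')&\frac{1-x}{1-xy}&-c&a-c\\
(\infty,p,p',q')\ \text{and}\ (q',0,p,q)&\frac{1-y}{1-xy}&a-c&-c\\
(0,p,q,\infty)&y&0&a\\
(p,q,p',q')&\frac{x(1-y)^2}{y(1-x)^2}&2a&b+c
\end{array}
\]
The third row gives $L_e$. By \eqref{eq:firstorder}, the right side of \eqref{eq:sixterms} is $K(x,y)$ plus $W$ times
\[
a\log\frac{y-x}{(1-xy)\sqrt y}+\frac{c-b}2\log\frac{x(1-y)^2}{y(1-x)^2}=J_\eta(x,y).\qedhere
\]
\end{proof}

\subsection{Growth of the simple length spectrum}

Proposition~\ref{prop:limit} also gives a counterpart for closed surfaces of the growth theorem in \cite[\S5]{HPZ}. It is not used later.

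\begin{corollary}
Super length extends to a continuous homogeneous function $\ell$ from the space of measured laminations to $\Lambda_0$. For a simple closed geodesic $\gamma_0$,
\[
\lim_{R\to\infty}\frac{\#\{\gamma\text{ of the type of }\gamma_0:\|\ell_\gamma\|\leq R\}}{R^{6g-6}}
=c(\gamma_0)\,\mu_{\rm Th}\{\|\ell\|\leq1\},
\]
where $\mu_{\rm Th}$ is the Thurston measure and $c(\gamma_0)>0$ is independent of $\rho$.
\end{corollary}

\begin{proof}
Define $\ell$ by integrating $\psi$ against the flow-invariant measure of a lamination. Its body is hyperbolic length, so $\{\|\ell\|\leq1\}$ is compact. The boundary of this set is $\mu_{\rm Th}$-null by homogeneity. By \cite{Mgro}, the counting measure on the points $\gamma/R$, divided by $R^{6g-6}$, converges weakly to $c(\gamma_0)\mu_{\rm Th}$.
\end{proof}

\section{Primitives of decaying cocycles}\label{sec:primitive}

\begin{definition}
Let $0<\kappa\leq\frac12$. A \emph{$\kappa$-decaying cocycle} is a real function $\cC$ of positive quadruples in $\RP$ such that
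\[
\cC(a_2,a_3,a_4,a_1)=-\cC(a_1,a_2,a_3,a_4),\qquad\delta\cC=0,\qquad|\cC|\leq C\mathsf x^\kappa.
\]
\end{definition}

By Theorem~\ref{thm:fiveterm} and Proposition~\ref{prop:decay}, each coefficient of the soul of $\cL$ is a $\Gamma$-invariant $\kappa$-decaying cocycle, for every $\kappa<\frac12$. This section proves the following.

\begin{theorem}[H\"older primitive]\label{thm:primitive}
Every $\kappa$-decaying cocycle has the form $\cC=\delta\cB$, where $\cB$ is a bounded, cyclically invariant function of positive triples such that
\begin{equation}\label{eq:Bholder}
|\cB(a,b,c)-\cB(a',b,c)|\leq C'\,\mathsf x(a,a',b,c)^\kappa
\end{equation}
whenever $(a,a',b,c)$ is positive. Every element of $\PSL_2(\R)$ which preserves $\cC$ preserves $\cB$.
\end{theorem}

\subsection{Averaging over visual measures}

Extend $\cC$ to an alternating function of all quadruples. Then $\delta\cC$ is alternating, so it vanishes on all quintuples. Four distinct points determine three products of visual distances of opposite pairs, and $\min(\mathsf x,1-\mathsf x)$ is the ratio of the smallest to the largest. Hence, for distinct points in any order,
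\begin{equation}\label{eq:anyorder}
|\cC(a,b,y,y')|\leq C\min\Bigl(1,\frac{|ab|_z\,|yy'|_z}{|ay|_z\,|by'|_z}\Bigr)^{\kappa}.
\end{equation}
Together with $\delta\cC=0$, this shows that $\cC$ is continuous on distinct quadruples, and that $y\mapsto\cC(a,b,c,y)$ is continuous on the whole circle.

Extend $\cC$ multilinearly to finite signed measures, identifying points with Dirac masses. The cocycle relation becomes
\begin{equation}\label{eq:measures}
\sum_{j=1}^5(-1)^{j+1}\nu_j(\RP)\,\cC(\nu_1,\dots,\widehat{\nu_j},\dots,\nu_5)=0.
\end{equation}
Let $\nu=\nu_z$ be the visual probability measure at $z\in\HH$, and let $\nu_U$ be its derivative along a tangent vector $U$. Then $\nu_U$ has mass zero, and $|\nu_U|\leq|U|\,\nu$. Define smooth forms of degrees $0$, $1$ and $2$ on $\HH$ by
\[
\mathsf g_{abc}=\cC(a,b,c,\nu),\qquad
\mathsf e_{ab}(U)=\cC(a,b,\nu,\nu_U),\qquad
\mathsf f_a(U,V)=2\,\cC(a,\nu,\nu_U,\nu_V).
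\]
Note that $d\mathsf e_{ab}(U,V)=2\,\cC(a,b,\nu_U,\nu_V)$. Applying \eqref{eq:measures} to $(a,b,c,\nu,\nu_U)$ and to $(a,b,\nu,\nu_U,\nu_V)$ gives
\begin{equation}\label{eq:descent}
d\mathsf g_{abc}=\mathsf e_{bc}-\mathsf e_{ac}+\mathsf e_{ab},\qquad d\mathsf e_{ab}=\mathsf f_a-\mathsf f_b.
\end{equation}
Since $\int|ay|_z^{-\kappa}\,d\nu_z(y)$ is a finite constant, \eqref{eq:anyorder} gives the pointwise bounds
\begin{equation}\label{eq:formbounds}
|\mathsf f_a|\leq C,\qquad|\mathsf e_{ab}|+|d\mathsf e_{ab}|\leq C|ab|_z^\kappa.
\end{equation}

We use two consequences. First, $\mathsf e_{ab}$ is absolutely integrable along any geodesic which does not end at $a$ or $b$, and Stokes' theorem holds for it on any ideal triangle which has neither as a vertex. Second, $\mathsf g_{abc}(z)\to\cC(a,b,c,y)$ as $z\to y\in\RP$, because $\nu_z$ tends weakly to the Dirac mass at $y$.

\subsection{Proof of Theorem~\ref{thm:primitive}}

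Regard a positive triple $\tau=(a_1,a_2,a_3)$ as an oriented ideal triangle, and let $s_i$ be its side from $a_{i+1}$ to $a_{i+2}$. For a point $o\in\RP$ which is not a vertex, define
\begin{equation}\label{eq:B}
\cB_o(\tau)=\cC(o,\tau)-\frac12\int_\tau(\mathsf f_{a_1}+\mathsf f_{a_2}+\mathsf f_{a_3}-\mathsf f_o)-\frac12\sum_{i=1}^3\int_{s_i}\mathsf e_{oa_i}.
\end{equation}

\textbf{Independence of $o$.} By \eqref{eq:descent}, $\mathsf f_o-\mathsf f_{o'}=d\mathsf e_{oo'}$ and $\mathsf e_{oa}-\mathsf e_{o'a}=\mathsf e_{oo'}-d\mathsf g_{oo'a}$. In $\cB_o-\cB_{o'}$ the terms in $\mathsf e_{oo'}$ cancel by Stokes' theorem. Evaluating the exact terms at the ends of the sides leaves
\[
\cC(o,\tau)-\cC(o',\tau)-\sum_i\cC(o,o',a_i,a_{i+1})=-\delta\cC(o,o',\tau)=0.
\]
So $\cB=\cB_o$ is well defined. It is cyclically invariant, and it inherits the symmetries of $\cC$.\medskip

\textbf{The coboundary.} Let $(a_1,\dots,a_4)$ be positive, let $\tau_j$ be the triangle omitting $a_j$, and choose $o$ different from all four points. The first term of \eqref{eq:B} contributes $\cC(a_1,\dots,a_4)$ to $\delta\cB$. The chain $\sum_j(-1)^{j+1}\tau_j$ is zero, so the terms in $\mathsf f_o$ cancel. This chain and its boundary being zero, the terms in $\mathsf f_{a_k}$ and $\mathsf e_{oa_k}$ add up to
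\[
\frac{(-1)^{k+1}}2\Bigl(\int_{\tau_k}\mathsf f_{a_k}+\int_{\partial\tau_k}\mathsf e_{oa_k}\Bigr)=\frac{(-1)^{k+1}}2\int_{\tau_k}\mathsf f_o.
\]
The sum of these over $k$ is again zero. Hence $\delta\cB=\cC$.\medskip

\textbf{The estimate.} Our constants depend only on $\kappa$ and on the constant in the definition of decay, so we may move points by $\PSL_2(\R)$. Taking $\tau=(0,1,\infty)$ and $o=-1$ shows that $\cB$ is bounded. It remains to compare $\tau$ with $\tau'=(t,1,\infty)$ for $0<t\leq\frac12$, since $\mathsf x(0,t,1,\infty)=t$. We keep $o=-1$ and check that each term of \eqref{eq:B} changes by $O(t^\kappa)$.

For the first term this follows from $\delta\cC=0$ and \eqref{eq:anyorder}.

Each of $\tau\smallsetminus\tau'$ and $\tau'\smallsetminus\tau$ has area $\int_0^t(u(1-u))^{-1/2}du=O(\sqrt t)$. By \eqref{eq:descent} and \eqref{eq:formbounds}, we also have $|\mathsf f_0-\mathsf f_t|\leq Ct^\kappa e^{\kappa\dist(z,i)}$, and the exponential is integrable over $\tau$. This deals with the area term.

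On the common side from $1$ to $\infty$, the integrands differ by $d\mathsf g_{o0t}-\mathsf e_{0t}$. The first summand integrates to $\cC(o,0,t,\infty)-\cC(o,0,t,1)=O(t^\kappa)$. The second contributes $O(t^\kappa)$, because $|0t|_z\leq tv/(\frac14+v^2)$ at $z=1+iv$.

The sides opposite the vertex $1$ carry the same form $\mathsf e_{o1}$, and we apply Stokes' theorem to the ideal triangle $(0,t,\infty)$ between them. There $|o1|_z\leq C\operatorname{Im}z$. The side from $0$ to $t$ therefore contributes $O(t^\kappa)$. So does the part of the triangle below height $t$, whose area is at most $\pi$. The rest contributes at most $Ct\int_t^\infty v^{\kappa-2}dv=O(t^\kappa)$.

For the sides opposite $\infty$, apply the reflection of $\HH$ which acts on $\RP$ by $u\mapsto(t-u)/(1-u)$. It carries the triangle $(0,t,1)$ to $(0,t,\infty)$, and the points $o,\infty$ to $\frac{1+t}2,1$. These points lie at distance at least $\frac14$ from $[0,t]$, so the preceding estimate applies. This proves \eqref{eq:Bholder}.\qed

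\section{Proof of the identity for closed super surfaces}\label{sec:proof}

\begin{theorem}\label{thm:main}
Equation \eqref{eq:main} holds for every super hyperbolic structure on a closed surface of genus $g\geq2$, with any spin structure. The series over $\cP$, over $\cT$ and over each set of curves $A$ converge absolutely in $\Lambda$.
\end{theorem}

The body of this statement is Theorem~\ref{thm:LT}. Fix $0<\kappa<\frac12$, let $\cC$ be one coefficient of the soul of $\cL$, and let $\cB$ be its $\Gamma$-invariant primitive. Write $k(\alpha,\beta)$ and $l(\alpha,\beta)$ for the same coefficient of $K_e$ and $L_e$, where $e$ runs from $\alpha$ to $\beta$. By Lemma~\ref{lem:summands}, these are obtained by replacing $\cL$ with $\delta\cB$. We must show that their total contribution to \eqref{eq:main} is zero. The argument applies to any $\Gamma$-invariant decaying cocycle.

For a sided geodesic $\alpha$ and a point $z$ of the positive arc from $\alpha^+$ to $\alpha^-$, put
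\begin{align*}
H_\alpha(z)&=\cB(\alpha^-,\alpha^+,z),\\
\Phi_\alpha(z)&=\cB(\alpha^+,z,g_\alpha z)+\cB(z,g_\alpha z,\alpha^-)-2H_\alpha(z).
\end{align*}
Both are $g_\alpha$-invariant, so they are functions on the closed geodesic.

\subsection{Cancellation within a pair of pants}

\begin{lemma}\label{lem:cancel}
For any orthogeodesic from $\alpha$ to $\beta$,
\begin{equation}\label{eq:l}
l(\alpha,\beta)=-\Delta_\beta H_\alpha-\Delta_\alpha H_\beta.
\end{equation}
If $\alpha,\beta,\gamma$ bound a pair of pants, then
\begin{equation}\label{eq:kk}
k(\alpha,\beta)+k(\gamma,\beta)=\sum_{u\in\{\alpha,\gamma\}}\bigl(\Delta_uH_\beta-\Delta_\beta H_u-\Delta_\beta\Phi_u\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Use the notation \eqref{eq:sixpoints}. Equation \eqref{eq:l} is the expansion of $\delta\cB(0,p,q,\infty)$. Since $\cB$ is $g_\alpha$-invariant, the first four terms of \eqref{eq:sixterms} add up to
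\[
2\cB(p,q,q')-2\cB(p,p',q')-\Delta_\beta(\Phi_\alpha+2H_\alpha).
\]
We subtract \eqref{eq:l} and
\[
\delta\cB(p,q,p',q')=\cB(q,p',q')-\cB(p,p',q')+\cB(p,q,q')-\cB(p,q,p').
\]
For a line $u$ put $S(u)=H_\beta(u^-)+H_\beta(u^+)$. Since $\cB(z,p',q')=H_\beta(g_\alpha^{-1}z)$, the result is
\[
k(\alpha,\beta)=S(g_\alpha\beta)-S(g_\alpha^{-1}\beta)+\Delta_\alpha H_\beta-\Delta_\beta H_\alpha-\Delta_\beta\Phi_\alpha.
\]

Choose the lifts $\alpha,\beta,\gamma$ to contain sides of one right-angled hexagon. By symmetry we may assume that they occur in this positive order. The third boundary line of the hexagon across the seam $\alpha\gamma$ is both $g_\alpha\beta$ and $g_\gamma^{-1}\beta$. Thus $g_\gamma g_\alpha$ stabilizes $\beta$, and it carries $g_\alpha^{-1}\beta$ to $g_\gamma\beta$. It follows that $S(g_\alpha\beta)=S(g_\gamma^{-1}\beta)$ and $S(g_\alpha^{-1}\beta)=S(g_\gamma\beta)$. So the terms in $S$ cancel in $k(\alpha,\beta)+k(\gamma,\beta)$.
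\end{proof}

For a function $\Phi$ on $\alpha$, let $\Delta(\Phi,P)$ be its total increment across $\cG(\alpha,P)$. This is minus its total increment across the shadows which were removed. For $P\in\cP$, summing \eqref{eq:kk} over the three choices of $\beta$ gives
\begin{equation}\label{eq:pants}
\sum_{E(P)}k=\sum_{\alpha\subset\partial P}\Delta(\Phi_\alpha,P).
\end{equation}
For $P=T\smallsetminus A$, let $\beta=\partial T$ and let $\alpha,\gamma$ be the two sides of $A$. Only the shadow of $\beta$ is removed in forming $\cG(\alpha,P)$ and $\cG(\gamma,P)$. So \eqref{eq:l} and \eqref{eq:kk} give
\begin{equation}\label{eq:torus}
\sum_{E(T,A)}(k-l)=\Delta(\Phi_\alpha,P)+\Delta(\Phi_\gamma,P)-2\Delta(H_{\partial T},P).
\end{equation}

\subsection{Absolute convergence}

\begin{lemma}\label{lem:convergence}
The functions $H_\alpha$ and $\Phi_\alpha$ are $\kappa$-H\"older in arclength, uniformly in $\alpha$. Moreover
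\[
\sum_\alpha\sum_P|\Delta(\Phi_\alpha,P)|<\infty,
\]
where $\alpha$ runs over all sided geodesics and $P$ over the pants bounded by $\alpha$.
\end{lemma}

\begin{proof}
Let $l_0$ be the systole, and replace $z$ by $e^tz$ with $0<t\leq l_0/2$. Move the vertices $z$ and $g_\alpha z$ one at a time. Each cross ratio which then occurs in \eqref{eq:Bholder} is $O(t)$, uniformly for $l_\alpha\geq l_0$. Since $\cB$ is bounded, the first assertion follows.

The quadruples $(g_\alpha z,\alpha^-,\alpha^+,z)$ and $(\alpha^+,z,g_\alpha z,\alpha^-)$ both have cross ratio $e^{-l_\alpha}$. By \eqref{eq:Bholder}, each of the first two terms of $\Phi_\alpha(z)$ is within $Ce^{-\kappa l_\alpha}$ of $H_\alpha(z)=H_\alpha(g_\alpha z)$. So $|\Phi_\alpha|\leq Ce^{-\kappa l_\alpha}$. Combining the two bounds with \eqref{eq:gapbound},
\[
|\Delta(\Phi_\alpha,P)|\leq C\bigl(e^{-\kappa l_\alpha}\bigr)^{2/3}\bigl(|\cG(\alpha,P)|^\kappa\bigr)^{1/3}\leq Ce^{-\kappa|\partial P|/6}.
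\]
This is summable by \eqref{eq:gapbound}.
\end{proof}

\subsection{Telescoping}

\begin{lemma}\label{lem:telescope}
Let $\Phi$ be a $\kappa$-H\"older function on a circle. Let $I_1,I_2,\dots$ be disjoint open arcs whose union has full measure, and suppose that $\sum|I_n|^s<\infty$ for some $0<s<\kappa$. Then the increments of $\Phi$ across the $I_n$ are absolutely summable, with sum zero.
\end{lemma}

\begin{proof}
Absolute summability is clear. Order the arcs by decreasing length, so that $|I_n|=O(n^{-1/s})$. The complement of the first $n$ arcs has at most $n$ components, of total length $r_n=O(n^{1-1/s})$. The total increment across these components is at most $Cn^{1-\kappa}r_n^\kappa=O(n^{1-\kappa/s})$ in absolute value, which tends to zero. The increment around the whole circle is zero, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:gaps} and \eqref{eq:gapbound}, the gaps on any sided geodesic $\alpha$ satisfy the hypotheses of Lemma~\ref{lem:telescope}. Hence
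\begin{equation}\label{eq:zero}
\sum_P\Delta(H_\alpha,P)=0,\qquad\sum_P\Delta(\Phi_\alpha,P)=0,
\end{equation}
where the sums are over the pants bounded by $\alpha$ and converge absolutely.

Fix $T\in\cT$. The pants in $T$ are exactly the sets $T\smallsetminus A$. By the first equation of \eqref{eq:zero} for $\alpha=\partial T$, the last term of \eqref{eq:torus} disappears on summing over $A$. After this, \eqref{eq:pants} and \eqref{eq:torus} express our coefficient of the left side of \eqref{eq:main} as a sum of terms $\Delta(\Phi_\alpha,P)$. By Lemma~\ref{lem:convergence}, the series over $\cP$ and $\cT$ converge absolutely, and these terms may be rearranged.

Every pair $(\alpha,P)$ occurs exactly once, except that the pairs $(\partial T,T\smallsetminus A)$ do not occur. The omitted pairs are precisely those for which $F_\alpha$ is a one-holed torus. So the coefficient equals
\[
\sum_{\alpha:\,F_\alpha\notin\cT}\ \sum_P\Delta(\Phi_\alpha,P),
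\]
which vanishes by the second equation of \eqref{eq:zero}. Thus the left side of \eqref{eq:main} has no soul, and its body is $2\pi^2(g-1)$ by Theorem~\ref{thm:LT}.
\end{proof}

\section{The super orthospectrum}\label{sec:bridgeman}

Now let $F$ be a compact orientable hyperbolic surface with nonempty geodesic boundary. Let $\rho:\Gamma=\pi_1(F)\to G$ be a representation whose body lifts the holonomy of $F$, and let $\mathfrak h$ be the Hausdorff dimension of the limit set. To an unoriented orthogeodesic $e$, joining boundary lines $\alpha$ and $\beta$, attach
\[
M_e=\cL(\alpha^-,\alpha^+,\beta^-,\beta^+)=L(1-y)-W\,\frac{\sqrt y\,\log y}{2(1-y)}.
\]

Let $\Lambda^{(1)}$ be the span of the generators of $\Lambda$. For $v\in\R^2$, let $u_\gamma(v)\in\Lambda^{(1)}$ be the degree one part of the odd coordinate of $\rho(\gamma)(v|0)$. Then $u$ is a cocycle, and its class lies in $H^1(\Gamma;(\R^2)^*)\otimes\Lambda^{(1)}$. We call the rank of this tensor the \emph{odd rank} of $\rho$. Since $H^1$ has dimension $2|\chi(F)|$, the odd rank is generically at least two when $N\geq2$.

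\begin{theorem}\label{thm:bridgeman}
If $\mathfrak h<\frac12$, then $\sum_eM_e$ converges absolutely to $\frac{\pi^2}2|\chi(F)|$. If $\mathfrak h\geq\frac12$ and $\rho$ has odd rank at least two, then $\sum_e\|M_e\|=\infty$.
\end{theorem}

We use the fact that the Poincar\'e series $\sum_{\gamma\in\Gamma}e^{-s\dist(z,\gamma z)}$ converges exactly when $s>\mathfrak h$ \cite{Pat}.

\begin{lemma}\label{lem:double}
The representation $\rho$ extends to a super hyperbolic structure on the double of $F$.
\end{lemma}

\begin{proof}
The mirror image of the body of $\rho$ has the same boundary traces. So the holonomy of the double lifts to $\SL_2(\R)$ compatibly with the two halves. Fenchel--Nielsen coordinates give a real-analytic family of representations of the mirror half, parametrized by its boundary lengths. Substitute the boundary super lengths of $\rho$ to obtain a representation into $\SL_2(\Lambda_0)\subset G$. By \S\ref{sec:circle}, corresponding boundary holonomies of the two halves are conjugate to the same dilation. After adjusting by real dilations, the conjugating elements have the bodies prescribed by the double. Use them to glue the two representations.
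\end{proof}

We may therefore use the limit curve $\xi$ and the results of \S\S\ref{sec:limit}--\ref{sec:proof}.

\begin{proof}[Proof of Theorem~\ref{thm:bridgeman}]
Suppose that $\mathfrak h<s<\kappa<\frac12$. Since $M_e=\frac{\pi^2}6-L_e$, equation \eqref{eq:l} shows that each coefficient of the soul of $M_e$ has the form $\Delta_\beta H_\alpha+\Delta_\alpha H_\beta$. The sum over $e$ is thus the sum, over the boundary components $\alpha$, of the increments of $H_\alpha$ across all shadows of boundary lines. These shadows are disjoint, and they have full measure because the limit set is null. An orthogeodesic of length $m$ casts a shadow of length $O(e^{-m})$, and $\sum_ee^{-sm}<\infty$ by comparison with the Poincar\'e series. By Lemma~\ref{lem:telescope}, the souls converge absolutely to zero. Theorem~\ref{thm:Bri} gives the body.\medskip

Now suppose that $\mathfrak h\geq\frac12$ and that the odd rank is at least two. Up to degree one, $\xi$ is given by $v\mapsto(v|\Theta(v))$, where $\Theta$ is a continuous homogeneous map from $\R^2\smallsetminus0$ to $\Lambda^{(1)}$ with $\Theta(\gamma v)=\Theta(v)+u_\gamma(v)$. Fix a boundary line $\alpha$, and conjugate $\rho$ so that $\xi(\alpha^+)=0$ and $\xi(\alpha^-)=\infty$. Let $\pm\mu_\alpha(z)$ be the degree one part of $\mu(\alpha^-,\alpha^+,z)$. By \eqref{eq:mu}, it equals $\pm\Theta(1,z)/\sqrt z$.

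If the values of $\mu_\alpha$ on the limit set all lay on one line of $\Lambda^{(1)}$, then so would the values of every $u_\gamma$, and the odd rank would be at most one. Hence there are open arcs $U_1,U_2$ which meet the limit set and avoid $\alpha^\pm$, and a constant $c>0$, such that
\[
\|\mu_\alpha(z_1)\mu_\alpha(z_2)\|\geq c\qquad\text{for all }z_1\in U_1,\ z_2\in U_2.
\]
Shrink each $U_i$ until it is disjoint from its nontrivial $\langle g_\alpha\rangle$-translates, and put
\[
\Gamma'=\{\gamma\in\Gamma:\ \gamma\alpha^-\in U_1,\ \gamma^{-1}\alpha^-\in U_2\}.
\]
Each double coset of $\langle g_\alpha\rangle$ contains at most one element of $\Gamma'$. So each orthogeodesic joins $\alpha$ to $\gamma\alpha$ for at most two elements $\gamma\in\Gamma'$.

For such an orthogeodesic $e$, of length $m$, put $\mathsf x=\cosh^{-2}(m/2)$. By \eqref{eq:ptolemy} applied to $(0,p,q,\infty)$, and by \eqref{eq:firstterm}, the degree two part of $M_e$ is
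\[
\pm\tfrac12\sqrt{\mathsf x(1-\mathsf x)}\,\log\frac{\mathsf x}{1-\mathsf x}\ \mu_\alpha(\gamma\alpha^-)\,\mu_\alpha(\gamma^{-1}\alpha^-)+O\bigl(\mathsf x(\log\tfrac2{\mathsf x})^{N+1}\bigr).
\]
Fix $z\in\alpha$. With finitely many exceptions, it follows that $\|M_e\|\geq e^{-m/2}\geq e^{-\dist(z,\gamma z)/2}$.

It remains to see that the Poincar\'e series at $s=\frac12$ still diverges on $\Gamma'$. Choose $h_1,h_2,h_3\in\Gamma$ with attracting fixed points in $U_1$ and distinct repelling fixed points. After passing to powers, every point of $\RP$ is sent into $U_1$ by at least two of them. Choose $k_1,k_2,k_3$ in the same way for $U_2$. For any $\gamma\in\Gamma$, each of the two conditions defining $\Gamma'$ fails for at most three of the nine elements $h_i\gamma k_j^{-1}$. So one of these elements lies in $\Gamma'$. This defines a map $\Gamma\to\Gamma'$ which is at most nine-to-one and changes $\dist(z,\gamma z)$ by a bounded amount. The series over $\Gamma'$ therefore diverges, and so does $\sum_e\|M_e\|$.
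\end{proof}

\end{document}
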